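# Derived equivalences from torsion pairs: a Nakayama criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a torsion pair $(\mathcal T,\mathcal F)$ over an artin algebra induces a derived equivalence if and only if a single module in $\mathcal T$ generates the image of $\mathcal T$ under the Nakayama functor. No assumption is made on the algebra or on the torsion pair. We apply this to algebras of global dimension two, monomial algebras, self-injective algebras and triangular algebras. We also prove that every torsion pair of coherent or quasi-coherent sheaves on a noetherian scheme induces a derived equivalence.

## 1. Introduction

A torsion pair $(\mathcal T,\mathcal F)$ in an abelian category $\mathcal A$ has a Happel–Reiten–Smalø tilt $\mathcal H\subseteq D^b(\mathcal A)$ [HRS]. The pair *induces derived equivalence* if the realisation functor $D^b(\mathcal H)\to D^b(\mathcal A)$ is an equivalence.

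Call an exact sequence
$$0\to F^0\to F^1\to Z\to T^0\to T^1\to 0,\qquad F^i\in\mathcal F,\ T^i\in\mathcal T,$$
a *CHZ sequence for $Z$* if its class in $\operatorname{Ext}^3(T^1,F^0)$ is zero. We use the following result of Chen, Han and Zhou.

**CHZ criterion** [CHZ, Theorem A]. *A torsion pair induces derived equivalence if and only if every object has a CHZ sequence.*

**Notation.** We write $\operatorname{mod}A$ for the finitely presented right $A$-modules, $X^*=\operatorname{Hom}_A(X,A)$, and $\operatorname{gen}M$ for the quotients of finite direct sums of copies of $M$. For an artin algebra $A$, let $D$ be the standard duality and $\nu X=D(X^*)$ the Nakayama functor.

Let $\operatorname{tors}A$ be the lattice of torsion classes in $\operatorname{mod}A$. Let $\operatorname{tors}^dA$ consist of those inducing derived equivalence, and $\operatorname{ftors}^dA$ of the functorially finite ones among these. A torsion class is functorially finite if and only if it has the form $\operatorname{gen}M$, if and only if its torsion-free class is functorially finite [AIR, Proposition 1.1]. We call $\mathcal T$ *$\nu$-stable* if $\nu\mathcal T\subseteq\mathcal T$.

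### Previous results

Pavon [P] deduced the following from the CHZ criterion.

1. Derived equivalence holds for all torsion pairs over a *regular* commutative noetherian ring and for all torsion pairs in $\operatorname{Qcoh}\mathbb P^1$. It also holds for *hereditary* torsion pairs over a class of rings containing the commutative noetherian ones [P, §2.1]. The commutative hereditary case is due to Pavon and Vitória [PV].
2. For an artin algebra of global dimension at most two, $\operatorname{tors}^dA$ is closed under joins and meets of *chains*. For a *hereditary* algebra it is a finite union of intervals [P, §§2.2–2.3].
3. There is an explicit criterion for *hereditary or cohereditary* torsion pairs over artin algebras [P, §3.1].
4. Suppose that a finite-dimensional algebra $A$ is *2-tilting acyclic*, meaning that the endomorphism algebra of every two-term tilting complex is acyclic. If $\operatorname{ftors}^dA$ is finite, then it equals $\operatorname{tors}^dA$ and is a union of maximal chains of $\operatorname{tors}A$ [P, §3.2].

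Stability under $\nu$ was known to characterise derived equivalence in two cases. For functorially finite classes this goes back to Hoshino, Kato and Miyachi [HKM, §5]. For finite-dimensional hereditary algebras it follows from the Serre functor criterion of Stanley and van Roosmalen [SR]; see also Han and He [HH1].

For general torsion pairs over finite-dimensional algebras, Han and He [HH2] recently encoded the obstruction in an ideal, namely the annihilator of all modules that have a CHZ sequence.

### New results

**Theorem A.** *Let $A$ be a right coherent ring and $(\mathcal T,\mathcal F)$ a torsion pair in $\operatorname{mod}A$. The following are equivalent.*

* (a) *The pair induces derived equivalence.*
* (b) *There are $M\in\mathcal T$ and $m\in M$ such that the map $X^*\to M\otimes_AX^*$, $\varphi\mapsto m\otimes\varphi$, is injective for all $X\in\mathcal T$.*

*If $A$ is an artin algebra, they are also equivalent to:*

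* (c) *There is $M\in\mathcal T$ with $\nu\mathcal T\subseteq\operatorname{gen}M$.*

Condition (c) involves no Ext groups. It extends item 3, and both known cases of the $\nu$-stability criterion, to all torsion pairs over all artin algebras.

**Theorem B.** *Let $A$ be an artin algebra such that the modules $\nu X$, for $X\in\operatorname{mod}A$, have altogether only $r<\infty$ indecomposable summands up to isomorphism. Then $\operatorname{tors}^dA$ is the set of $\nu$-stable classes. It is a complete sublattice of $\operatorname{tors}A$ and a union of at most $2^r$ intervals.*

*The hypothesis holds if $\operatorname{gldim}A\le2$, with $r$ the number of simple modules. It also holds for every finite-dimensional monomial algebra.*

The bound on the global dimension is sharp. In Example 5.2, of global dimension three, $\nu$-stability does not suffice and $\operatorname{tors}^dA$ is not even closed under joins of chains.

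**Theorem C.** *Over a self-injective artin algebra, $\mathcal T\in\operatorname{tors}^dA$ if and only if $\mathcal T$ is functorially finite and $\nu\mathcal T=\mathcal T$. In particular, over a symmetric algebra, exactly the functorially finite torsion pairs induce derived equivalence.*

The new direction here is "only if".

Call $A$ *weakly triangular* if its simple modules can be numbered $S_1,\dots,S_n$ so that the projective cover of $S_j$ has only composition factors $S_l$ with $l\ge j$. Equivalently, its quiver has no oriented cycles passing through two distinct vertices. Every 2-tilting acyclic algebra is acyclic, hence weakly triangular.

**Theorem D.** *Let $A$ be a weakly triangular finite-dimensional algebra.*

1. *$\operatorname{tors}^dA$ is a union of maximal chains of $\operatorname{tors}A$.*
2. *If $\mathcal U\subsetneq\mathcal T$ with $\mathcal U\in\operatorname{ftors}^dA$ and $\mathcal T\in\operatorname{tors}^dA$, then some $\mathcal U'\in\operatorname{ftors}^dA$ covers $\mathcal U$ in $\operatorname{tors}A$ and is contained in $\mathcal T$. The order-dual statement also holds.*
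3. *If $\operatorname{ftors}^dA$ is finite, then $\operatorname{ftors}^dA=\operatorname{tors}^dA$.*

Compared with item 4, nothing is assumed about tilting complexes, and part 1 needs no finiteness. Part 3 is false for general algebras. Example 5.3 gives a 12-dimensional algebra for which $\operatorname{ftors}^dA$ has two elements and $\operatorname{tors}^dA$ is uncountable.

**Theorem E.** *Let $X$ be a noetherian scheme. Every torsion pair in $\operatorname{Qcoh}X$, and every torsion pair in $\operatorname{coh}X$, induces derived equivalence. In particular, so does every torsion pair in $\operatorname{Mod}R$ for $R$ commutative noetherian.*

This contains all the commutative statements of item 1.

## 2. Proof of Theorem A

The following reduction is a variant of one in [PV, §5].

**Lemma 2.1.** *The objects that have a CHZ sequence are closed under finite direct sums and quotients.*

*Proof.* The claim for sums is clear. Let $F^1\xrightarrow{u}Z\xrightarrow{v}T^0$ be the middle of a CHZ sequence, and let $L\subseteq Z$. Then
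$$0\to u^{-1}(L)\to F^1\to Z/L\to T^0/v(L)\to T^1\to0$$
is exact, with $u^{-1}(L)\in\mathcal F$ and $T^0/v(L)\in\mathcal T$. The original sequence maps to this one, with the identity on $T^1$. So the new class is the pushforward of the zero class along $F^0\to u^{-1}(L)$. ∎

Thus (a) holds if and only if the module $A$ has a CHZ sequence.

Fix $M\in\mathcal T$ and $m\in M$. Let $a\colon A\to M$ send $1$ to $m$, and put $J=\ker a$ and $N=\operatorname{coker}a\in\mathcal T$. Choose an exact sequence
$$P_1\xrightarrow{\binom dp}P_0\oplus A\xrightarrow{(\pi,\,-a)}M\to0\tag{1}$$
with $P_0,P_1$ finitely generated projective. Put $K=\ker d$, which lies in $\operatorname{mod}A$ by coherence. Exactness of (1) gives a commutative diagram with exact rows
$$\begin{array}{ccccccccccc}
0&\to&K&\to&P_1&\xrightarrow{d}&P_0&\to&N&\to&0\\
&&\downarrow q&&\downarrow p&&\downarrow\pi&&\|\\
0&\to&J&\to&A&\xrightarrow{a}&M&\to&N&\to&0.
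\end{array}\tag{2}$$
The map $q$ is surjective, because for $x\in J$ the element $(0,x)$ lies in the kernel of $(\pi,-a)$. Let $tK$ be the torsion part of $K$.

**Lemma 2.2.** *The following are equivalent.*

* (i) *There is a CHZ sequence $0\to F^0\to F^1\to A\xrightarrow aM\to N\to0$.*
* (ii) *$q(tK)=0$.*
* (iii) *The map $X^*\to M\otimes_AX^*$, $\varphi\mapsto m\otimes\varphi$, is injective for all $X\in\mathcal T$.*

*Proof.* (i)⇔(ii). An exact sequence of the shape in (i) amounts to an epimorphism $\rho\colon F^1\to J$ with $F^1\in\mathcal F$, where $F^0=\ker\rho$. Let $\xi\in\operatorname{Ext}^2(N,J)$ be the class of the bottom row of (2). Up to sign, the class of the sequence is the image of $\xi$ under the connecting map in
$$\operatorname{Ext}^2(N,F^1)\xrightarrow{\rho_*}\operatorname{Ext}^2(N,J)\to\operatorname{Ext}^3(N,F^0).$$
So it vanishes if and only if $\xi\in\operatorname{im}\rho_*$.

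The top row of (2) gives, naturally in $Z$,
$$\operatorname{Ext}^2(N,Z)=\operatorname{coker}\bigl(\operatorname{Hom}(P_1,Z)\to\operatorname{Hom}(K,Z)\bigr),$$
and $\xi$ is represented by $q$. Hence $\xi\in\operatorname{im}\rho_*$ if and only if $q=\rho\eta+h|_K$ for some $\eta\colon K\to F^1$ and $h\colon P_1\to J$. Any such $h$ lifts along $\rho$. So the class vanishes if and only if $q$ factors through $\rho$.

If $q$ factors through $\rho$, then $q(tK)=0$, since $F^1\in\mathcal F$. Conversely, if $q(tK)=0$, take for $\rho$ the epimorphism $K/tK\to J$ induced by $q$.

(ii)⇔(iii). For $P$ finitely generated projective we have $P\otimes_AX^*\cong\operatorname{Hom}(X,P)$, naturally in $P$. Tensoring (1) with $X^*$ therefore gives an exact sequence
$$\operatorname{Hom}(X,P_1)\to\operatorname{Hom}(X,P_0)\oplus X^*\to M\otimes_AX^*\to0.$$
So $m\otimes\varphi=0$ if and only if $\varphi=pg$ for some $g\colon X\to P_1$ with $dg=0$. Thus (iii) says that $qg=0$ for every map $g\colon X\to K$ with $X\in\mathcal T$. This is (ii). ∎

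Lemmas 2.1 and 2.2 prove (a)⇔(b).

Now let $A$ be an artin algebra over a commutative artinian ring $k$. We have $D(M\otimes_AX^*)\cong\operatorname{Hom}_A(M,\nu X)$. By duality, the map in (b) is injective if and only if the evaluation map
$$\operatorname{Hom}_A(M,\nu X)\to\nu X,\qquad f\mapsto f(m),\tag{3}$$
is surjective. Surjectivity implies $\nu X\in\operatorname{gen}M$, so (b)⇒(c).

Conversely, assume (c), and let $m_1,\dots,m_s$ generate $M$ over $k$. For $X\in\mathcal T$, each element of $\nu X$ is a sum of elements $f(x)$ with $f\in\operatorname{Hom}_A(M,\nu X)$ and $x\in M$. Since $k$ acts centrally, such a sum can be rewritten as $\sum_if_i(m_i)$. Hence (3) is surjective for the module $M^s\in\mathcal T$ and its element $(m_1,\dots,m_s)$. This proves (b) and completes the proof of Theorem A. ∎

We record three facts for an artin algebra $A$.

**(F1)** Every class in $\operatorname{tors}^dA$ is $\nu$-stable, and every functorially finite $\nu$-stable class lies in $\operatorname{tors}^dA$. Both statements are immediate from (c).

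**(F2)** If $G$ is a right exact endofunctor of $\operatorname{mod}A$ and $\mathcal V$ is a torsion class, then $G^{-1}(\mathcal V)=\{X\mid GX\in\mathcal V\}$ is a torsion class. Indeed, right exactness makes it closed under quotients and extensions.

**(F3)** The map $(\mathcal T,\mathcal F)\mapsto(D\mathcal F,D\mathcal T)$ is an anti-isomorphism $\operatorname{tors}A\to\operatorname{tors}A^{\mathrm{op}}$ that preserves functorial finiteness. It preserves $\operatorname{tors}^d$, because $D$ takes CHZ sequences to CHZ sequences.

For example, let $\mathcal T$ consist of the modules with composition factors in a given set $\Sigma$ of simples. It is functorially finite. For $P$ projective we have $\operatorname{Hom}(P,\nu S)\cong D\operatorname{Hom}(S,P)$. By (F1) and (F2), $\mathcal T\in\operatorname{tors}^dA$ if and only if no $S\in\Sigma$ embeds in the projective cover of a simple outside $\Sigma$. This and its dual are the criterion of [P, §3.1].

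## 3. Proofs of Theorems B and C

### Proof of Theorem B

Let $N_1,\dots,N_r$ be the indecomposable summands of the modules $\nu X$. Suppose $\mathcal T$ is $\nu$-stable, and let $M$ be the direct sum of those $N_j$ that lie in $\mathcal T$. Then $\nu\mathcal T\subseteq\operatorname{add}M$, so $\mathcal T\in\operatorname{tors}^dA$ by Theorem A. The converse is (F1).

An intersection of $\nu$-stable classes is $\nu$-stable. If $\mathcal V$ is the join of $\nu$-stable classes $\mathcal T_i$, then the torsion class $\nu^{-1}(\mathcal V)$ of (F2) contains every $\mathcal T_i$, hence contains $\mathcal V$. So *over any artin algebra the $\nu$-stable classes form a complete sublattice.*

For $I\subseteq\{1,\dots,r\}$, let $\mathcal G_I$ be the smallest torsion class containing the $N_j$ with $j\in I$. We claim that
$$\operatorname{tors}^dA=\bigcup_I\,[\mathcal G_I,\ \nu^{-1}(\mathcal G_I)],$$
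where some intervals may be empty. A class $\mathcal T$ in the interval indexed by $I$ satisfies $\nu\mathcal T\subseteq\mathcal G_I\subseteq\mathcal T$. Conversely, a $\nu$-stable class $\mathcal T$ lies in the interval indexed by $\{j\mid N_j\in\mathcal T\}$.

It remains to check the hypothesis in the two stated cases. A projective presentation of $X$ exhibits $X^*$ as the kernel of a map between projective left modules. If $\operatorname{gldim}A\le2$, this kernel is projective, so $\nu X$ is injective.

Over a monomial algebra, the kernel of any map between projective left modules is a direct sum of modules $Aw$ with $w$ a path, by a theorem of Zimmermann-Huisgen [ZH]. There are only finitely many nonzero paths. ∎

### Proof of Theorem C

The "if" direction is (F1). For the converse we use the Harada–Sai lemma [ARS, §VI.1]: a composite of maps between indecomposable modules of length at most $b$ is zero if at least $2^b-1$ of the maps are non-isomorphisms.

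Since $A$ is self-injective, $\nu$ is an autoequivalence of $\operatorname{mod}A$. Let $0\neq\mathcal T\in\operatorname{tors}^dA$, and choose $M\in\mathcal T$ with $\nu\mathcal T\subseteq\operatorname{gen}M$. Write $M=M_1\oplus\dots\oplus M_s$ with each $M_j$ indecomposable.

Call $M_j$ *periodic* if $\nu^eM_j\cong M_j$ for some $e\ge1$. Let $N$ be the direct sum of the finitely many indecomposables in the $\nu$-orbits of the periodic $M_j$. Then $N\in\mathcal T$ and $\nu N\cong N$.

Let $b$ be the length of $M$ and put $\ell=2^bs$. From $\nu M\in\operatorname{gen}M$ we get $\nu^{i+1}M\in\operatorname{gen}\nu^iM$ for all $i\geq 0$. So there are epimorphisms
$$W_0\to W_1\to\dots\to W_\ell=\nu^\ell M,\qquad W_i\in\operatorname{add}\nu^iM.$$
Decompose each $W_i$ into indecomposables. Every matrix entry of the composite $W_0\to W_\ell$ is then a sum of composites
$$Z_0\to Z_1\to\dots\to Z_\ell,\qquad Z_i\cong\nu^iM_{j(i)}.$$

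Take a nonzero such composite, and divide its maps into $2^b$ blocks of $s$ consecutive maps. By the Harada–Sai lemma, some block consists of isomorphisms. Among its $s+1$ modules, two have the same index $j(i)$. The corresponding $M_{j(i)}$ is periodic, so the composite factors through $\operatorname{add}N$.

Therefore $\nu^\ell M\in\operatorname{gen}N$. The class $\operatorname{gen}N$ is preserved by $\nu$ and by its inverse. So $M\in\operatorname{gen}N$, hence $\nu\mathcal T\subseteq\operatorname{gen}N$, hence $\mathcal T\subseteq\operatorname{gen}N$. Thus $\mathcal T=\operatorname{gen}N=\nu\mathcal T$.

For a symmetric algebra $\nu\cong\mathrm{id}$, which gives the last assertion. ∎

## 4. Proof of Theorem D

Write $1=e_1+\dots+e_n$ with orthogonal idempotents such that $e_jA$ is a sum of copies of the projective cover of $S_j$. The hypothesis says that
$$e_jAe_l=0\quad\text{for }j>l.$$
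Let $\mathcal S_i$ be the class of modules with composition factors among $S_1,\dots,S_i$, so that $\mathcal S_0=0$.

**Lemma 4.1.** *Let $\mathcal U\subseteq\mathcal T$ be $\nu$-stable torsion classes. Put $\mathcal T_i=\mathcal T\cap\mathcal S_i$ and $\mathcal V_i=\mathcal U\vee\mathcal T_i$, so that $\mathcal V_0=\mathcal U$ and $\mathcal V_n=\mathcal T$. Then each $\mathcal V_i$ is $\nu$-stable. Moreover, every torsion class $\mathcal W$ with $\mathcal V_{i-1}\subseteq\mathcal W\subsetneq\mathcal V_i$ satisfies $\nu\mathcal W\subseteq\mathcal V_{i-1}$.*

*Proof.* For a two-sided ideal $L$, put $\nu_LX=D\operatorname{Hom}_A(X,L)$. This functor is right exact and is a quotient of $\nu$. It satisfies
$$(\nu_LX)e_j\cong D\operatorname{Hom}_A(X,e_jL).\tag{4}$$
If $X\in\mathcal S_i$ and $j>i$, then $X$ and $e_jA$ have no common composition factor. So (4) with $L=A$ shows that $\mathcal S_i$ is $\nu$-stable. The $\nu$-stable classes form a sublattice by Section 3, so $\mathcal T_i$ and $\mathcal V_i$ are $\nu$-stable.

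Now fix $i$ and $\mathcal W$ as in the statement, and put $L=A(1-e_i)A$.

*Step 1: $S_i\notin\mathcal W$.* For $Z\in\mathcal T_i$ we have $Ze_iA=Ze_i$, because $e_iAe_l=0$ for $l<i$ and $Ze_l=0$ for $l>i$. This submodule is filtered by $S_i$, and $Z/Ze_i\in\mathcal T_{i-1}$. So $S_i\in\mathcal W$ would imply $\mathcal T_i\subseteq\mathcal W$, and hence $\mathcal W=\mathcal V_i$.

*Step 2: $\nu X=\nu_LX$ for $X\in\mathcal W$.* All composition factors of $A/L$ are isomorphic to $S_i$. A nonzero map $X\to A/L$ would therefore make $S_i$ a quotient of $X$, contradicting Step 1. So every map $X\to A$ has image in $L$.

*Step 3: $\nu_L\mathcal V_i\subseteq\mathcal V_{i-1}$.* We have $e_iLe_i=\sum_{l\ne i}e_iAe_lAe_i=0$. It follows that $e_jLe_l=0$ whenever $j\ge i\ge l$. By (4), $\nu_L\mathcal S_i\subseteq\mathcal S_{i-1}$. Since $\nu_L$ is a quotient of $\nu$, it preserves $\mathcal T$ and $\mathcal U$. So the torsion class $\nu_L^{-1}(\mathcal V_{i-1})$ contains $\mathcal T_i$ and $\mathcal U$, and hence contains $\mathcal V_i$.

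Steps 2 and 3 give $\nu\mathcal W\subseteq\mathcal V_{i-1}$. ∎

*Proof of part 1.* Let $\mathcal T\in\operatorname{tors}^dA$, and choose $M\in\mathcal T$ with $\nu\mathcal T\subseteq\operatorname{gen}M$. Let $M_i$ be the largest quotient of $M$ in $\mathcal S_i$. Then $M_i\in\mathcal T_i$ and $\operatorname{gen}M\cap\mathcal S_i\subseteq\operatorname{gen}M_i$.

Apply Lemma 4.1 with $\mathcal U=0$. It gives $\nu\mathcal T_i\subseteq\operatorname{gen}M_i$, and $\nu\mathcal W\subseteq\operatorname{gen}M_{i-1}$ whenever $\mathcal T_{i-1}\subseteq\mathcal W\subsetneq\mathcal T_i$. By Theorem A, the whole interval $[\mathcal T_{i-1},\mathcal T_i]$ lies in $\operatorname{tors}^dA$.

Choose a maximal chain in each of these intervals. Their union is a maximal chain of $[0,\mathcal T]$ contained in $\operatorname{tors}^dA$. Since $A^{\mathrm{op}}$ is also weakly triangular, (F3) gives such a chain in $[\mathcal T,\operatorname{mod}A]$. Together they form a maximal chain of $\operatorname{tors}A$ through $\mathcal T$.

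*Proof of part 2.* We use the following consequence of [DIJ, Theorem 3.1] and [AIR, Theorem 2.33]. If $\mathcal U\subsetneq\mathcal V$ are torsion classes with $\mathcal U$ functorially finite, then some functorially finite $\mathcal U'\subseteq\mathcal V$ covers $\mathcal U$ in $\operatorname{tors}A$.

In Lemma 4.1, take $i$ minimal with $\mathcal V_i\ne\mathcal U$, and choose such a cover $\mathcal U'\subseteq\mathcal V_i$. It lies in $[\mathcal V_{i-1},\mathcal V_i]$, so it is $\nu$-stable. By (F1), $\mathcal U'\in\operatorname{ftors}^dA$. The dual statement follows from (F3).

*Proof of part 3.* Let $\mathcal T\in\operatorname{tors}^dA$. Starting from $0$, part 2 produces a strictly increasing sequence in $\operatorname{ftors}^dA$ that can be continued until it reaches $\mathcal T$. If $\operatorname{ftors}^dA$ is finite, it must reach $\mathcal T$. ∎

## 5. Two counterexamples

Let $C$ be a finite-dimensional algebra over a field $k$, let $Y$ be a finite-dimensional $C$-bimodule, and let $A=C\ltimes Y$ be the trivial extension, so that $Y^2=0$. Regard $C$-modules as $A$-modules via $A\to C$.

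For $Z\in\operatorname{mod}C$, put $GZ=D\operatorname{Hom}_C(Z,Y)$. Since $Y$ is an ideal of $A$,
$$GZ\text{ is a quotient of }\nu_AZ.\tag{5}$$
For a torsion class $\mathcal U$ in $\operatorname{mod}C$, let $\widetilde{\mathcal U}$ be the torsion class of $A$-modules whose restriction to the subalgebra $C$ lies in $\mathcal U$.

**Lemma 5.1.** *Suppose $\operatorname{Hom}_C(\mathcal U,C)=0$. Then $\nu_A\widetilde{\mathcal U}=G\mathcal U$. Moreover, $\widetilde{\mathcal U}\in\operatorname{tors}^dA$ if and only if $G\mathcal U\subseteq\operatorname{gen}M$ for some $M\in\mathcal U$.*

*Proof.* For $X\in\widetilde{\mathcal U}$, every composite $X\to A\to C$ vanishes. Hence
$$\operatorname{Hom}_A(X,A)=\operatorname{Hom}_A(X,Y)=\operatorname{Hom}_C(X/XY,Y).$$
The modules $X/XY$ range over all of $\mathcal U$, which proves the first claim. The second follows from Theorem A, since a $C$-module generated by an $A$-module $M$ is generated by $M/MY$. ∎

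Let $B$ be the Kronecker algebra over $k$. We use the standard description of its modules [ARS, §VIII.7]. Let $Q_0,Q_1,\dots$ be the indecomposable preinjectives, in order of increasing dimension. For a closed point $\lambda\in\mathbb P^1_k$, let $R_\lambda[j]$ be the indecomposable of regular length $j$ in the tube at $\lambda$, and put $R_\lambda=R_\lambda[1]$. Regular and preinjective modules have no nonzero maps to $B$. Trivial extensions of $B$ are used for a different purpose in [HH2].

**Example 5.2 (Theorem B fails in global dimension three).** Let $C=B\times B$ and $Y=DB$, with the first factor acting on the left and the second on the right. Then
$$A=\begin{pmatrix}B&DB\\0&B\end{pmatrix},\qquad G(Z_1,Z_2)=(Z_2,0).$$
The quiver of $A$ is acyclic with four vertices, so $\operatorname{gldim}A\le3$.

Consider the torsion classes $\mathcal Q_j=\operatorname{add}(Q_0\oplus\dots\oplus Q_j)$ of $\operatorname{mod}B$ and their union $\mathcal Q_\infty$. For $j\le\infty$ put $\mathcal U_j=\mathcal Q_j\times\mathcal Q_j$. By Lemma 5.1, every $\widetilde{\mathcal U}_j$ is $\nu$-stable, and it lies in $\operatorname{tors}^dA$ exactly when $\mathcal Q_j$ is generated by one of its modules. This is so for finite $j$. It fails for $j=\infty$, because $\operatorname{Hom}(Q_i,Q_l)=0$ for $l>i$.

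Thus $\widetilde{\mathcal U}_0\subset\widetilde{\mathcal U}_1\subset\cdots$ is a chain in $\operatorname{tors}^dA$ whose union $\widetilde{\mathcal U}_\infty$ is $\nu$-stable but does not induce derived equivalence. By Theorem B, $\operatorname{gldim}A=3$.

**Example 5.3 (part 3 of Theorem D fails in general).** Let $C=B$, let $S$ be the sum of the two simple $B$-modules, and put
$$Y=(DR_0\otimes_kS)\oplus(DS\otimes_kR_\infty).$$
Then $A=B\ltimes Y$ has dimension $12$ and two simple modules, and
$$GZ\cong R_0^{\,\dim\operatorname{Hom}(Z,S)}\oplus S^{\,\dim\operatorname{Hom}(Z,R_\infty)}.\tag{6}$$

*The set $\operatorname{tors}^dA$ is uncountable.* Let $\Lambda$ be any set of closed points of $\mathbb P^1_k$ with $0\in\Lambda$ and $\infty\notin\Lambda$. The preinjectives and the tubes indexed by $\Lambda$ form a torsion class $\mathcal U_\Lambda$. By (6), $G\mathcal U_\Lambda\subseteq\operatorname{add}R_0$. So $\widetilde{\mathcal U}_\Lambda\in\operatorname{tors}^dA$ by Lemma 5.1. These classes are distinct, and there are uncountably many choices of $\Lambda$.

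*The set $\operatorname{ftors}^dA$ is $\{0,\operatorname{mod}A\}$.* Suppose that $\mathcal T=\operatorname{gen}M$ is a $\nu$-stable torsion class other than these two. It contains a simple module, so $R_0\in\mathcal T$ by (5) and (6). Hence it contains every $R_0[l]$, and the $B$-module $Z=M/MY\in\mathcal T$ generates all of them.

Since $\mathcal T\ne\operatorname{mod}A$, we have $S\notin\mathcal T$. By (5) and (6), $\operatorname{Hom}(Z,R_\infty)=0$, so $Z$ has no nonzero preprojective summand. The only indecomposable summands of $Z$ that can map nontrivially to $R_0[l]$ are therefore of the form $R_0[j]$. For $l>j$, such a summand maps into the proper submodule $R_0[j]\subset R_0[l]$. So $Z$ does not generate $R_0[l]$ for large $l$, a contradiction.

## 6. Proof of Theorem E

Write $\mathcal F*\mathcal T$ for the class of objects $W$ that admit an exact sequence $0\to F\to W\to T\to0$ with $F\in\mathcal F$ and $T\in\mathcal T$. Any subobject $Z$ of such a $W$ has the CHZ sequence
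$$0\to0\to Z\cap F\to Z\to T\to\operatorname{coker}(Z\to T)\to0.\tag{7}$$
This observation is from [CHZ, Corollary 4.1] and [P, §2.1].

### Quasi-coherent sheaves

Let $(\mathcal T,\mathcal F)$ be a torsion pair in $\operatorname{Qcoh}X$. We show that every object embeds in an object of $\mathcal F*\mathcal T$.

For $x\in X$, let $\mathcal J_x$ be the pushforward along $\operatorname{Spec}\mathcal O_{X,x}\to X$ of the injective hull of the residue field. Every quasi-coherent sheaf embeds in a direct sum of sheaves $\mathcal J_x$ [Ha, II.7.17–7.18].

Both $\mathcal T$ and $\mathcal F$ are closed under direct sums. For $\mathcal F$ this holds because, in a Grothendieck category, a direct sum embeds in the product. Direct sums are exact, so it suffices to prove that $\mathcal J_x\in\mathcal F*\mathcal T$.

Fix $x$. Let $R$ be the completion of $\mathcal O_{X,x}$, let $E$ be the injective hull of its residue field, and let $(-)^\vee=\operatorname{Hom}_R(-,E)$ be Matlis duality. For an artinian $R$-module $N$, let $\Phi N$ be its pushforward to $X$. This is the quasi-coherent sheaf whose sections are $N$ on open sets containing $x$, and $0$ on all other open sets. The functor $\Phi$ is exact, and $\Phi E=\mathcal J_x$.

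*Step 1: the torsion part $\mathcal G$ of $\Phi E$ equals $\Phi N$ for an $R$-submodule $N\subseteq E$.* The subsheaf $\mathcal G$ is invariant under all endomorphisms of $\Phi E$, in particular under $R$. Let $U$ be an affine open neighbourhood of $x$, with $x$ corresponding to the prime $\mathfrak p$. Then $\mathcal G(U)$ is an $R$-submodule of $E$, so elements outside $\mathfrak p$ act invertibly on it. By quasi-coherence, $\mathcal G(U)=\mathcal G(U)_{\mathfrak p}=\mathcal G_x$. Thus $\mathcal G=\Phi N$ with $N=\mathcal G_x$.

By Matlis duality there is an ideal $I\subseteq R$ with $N=(R/I)^\vee$ and $E/N=I^\vee$. So
$$\Phi((R/I)^\vee)\in\mathcal T,\qquad\Phi(I^\vee)\in\mathcal F.$$
Put $\mathfrak a=\operatorname{ann}_RI$. By the Artin–Rees lemma there is $c\ge1$ with $\mathfrak a^c\cap I\subseteq\mathfrak aI=0$. Put $J=\mathfrak a^c$.

*Step 2: $\Phi(J^\vee)\in\mathcal T$.* The ideal $J$ embeds in $R/I$, so $J^\vee$ is a quotient of $(R/I)^\vee$.

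*Step 3: $\Phi((R/J)^\vee)\in\mathcal F$.* We use a standard argument; compare [SW]. Every nonzero quotient $L$ of $R/J$ has support in $V(\mathfrak a)=\operatorname{Supp}I$. Hence
$$\operatorname{Ass}\operatorname{Hom}_R(I,L)=\operatorname{Supp}I\cap\operatorname{Ass}L\neq\emptyset,$$
and there is a nonzero map $I\to L$. Since $R/J$ is noetherian, it therefore has a finite filtration whose factors are quotients of $I$. Dually, $(R/J)^\vee$ has a finite filtration whose factors are submodules of $I^\vee$. The claim follows because $\mathcal F$ is closed under subobjects and extensions.

The exact sequence
$$0\to\Phi((R/J)^\vee)\to\Phi E\to\Phi(J^\vee)\to0$$
now shows that $\mathcal J_x\in\mathcal F*\mathcal T$. By (7) and the CHZ criterion, the torsion pair induces derived equivalence.

### Coherent sheaves

Let $(\mathcal T,\mathcal F)$ be a torsion pair in $\operatorname{coh}X$. Since $\operatorname{Qcoh}X$ is locally noetherian, the classes $\mathcal T'$ and $\mathcal F'$ of direct limits of objects of $\mathcal T$ and $\mathcal F$ form a torsion pair in $\operatorname{Qcoh}X$ that restricts to the given one [CB, §4.4]. Taking images shows that each object of $\mathcal T'$ is a directed union of subsheaves in $\mathcal T$.

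Let $Z$ be coherent. By the quasi-coherent case, there is a map $Z\to T'$ with $T'\in\mathcal T'$ and kernel $F\in\mathcal F'$. The kernel is coherent, so $F\in\mathcal F$. The image is coherent, so it lies in a subsheaf $T^0\in\mathcal T$ of $T'$. Then
$$0\to0\to F\to Z\to T^0\to\operatorname{coker}(Z\to T^0)\to0$$
is a CHZ sequence in $\operatorname{coh}X$. ∎
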